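\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\score}{\mathsf{sc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The power of mediators who cannot verify types:\\
Nearly tight price of stability for approximate communication equilibria with submodular social welfare}
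\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator who cannot verify the players' types must make it worth their while to report them. We ask how much social welfare such a mediator can secure in $n$-player Bayesian games with submodular social welfare and arbitrarily correlated types. \citet{Fujii25} showed that the price of stability in basic utility games is $\Theta(1/\sqrt n)$ if the mediator never learns the types and $1$ if it can verify them. For communication equilibria, which lie between these extremes, that work left the answer between $\Omega(1/\sqrt n)$ and $4/5$.

We determine the trade-off between incentives and welfare up to one logarithmic factor. In an $\eps$-communication equilibrium, obedience is exactly optimal after a truthful report, and no misreport multiplies the expected payoff of any type by more than $1+\eps$. For $1/n\le\eps\le1$, every Bayesian valid utility game has such an equilibrium with an $\Omega(\sqrt\eps/\log^{3/2}n)$ fraction of the optimal social welfare. Thus any constant tolerance reduces the loss from polynomial to polylogarithmic, with no assumption on the prior or on the influence of individual players. Conversely, for fixed $\beta<2/5$ and $n^{-\beta}\le\eps\le1$, there are basic utility games in which no such equilibrium exceeds an $O(\sqrt{\eps/\log n})$ fraction. The bounds match up to constants when the players' contributions to the optimum have a single scale. For exact communication equilibria, the same construction gives the upper bound $O(n^{-1/5+\delta})$ for every $\delta>0$.
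\end{abstract}

\tableofcontents

\section{Introduction}

Players who share resources often lack the information they need to stay out of each other's way. A mediator can help by collecting their private information, or \emph{types}, and recommending actions. How much it can help depends on what it knows. It may never learn the types, it may be able to verify them, or it may have to rely on what the players choose to say. The last case is the usual one for a route planner or a volunteer coordinator, and its outcomes are the \emph{communication equilibria} of \citet{Myerson82} and \citet{Forges86}.

A natural measure of a mediator's power is the price of stability (PoS), the fraction of the optimal social welfare attained by the best equilibrium. \citet{Fujii25} studied it in Bayesian versions of the valid and basic utility games of \citet{Vetta02}, whose social welfare is monotone and submodular. With independent types, a constant fraction is available without any mediator. With correlated types, information is decisive. If no player's action can depend on the other players' types, then the welfare may be only a $\Theta(1/\sqrt n)$ fraction of the optimum, whatever the incentives. If the mediator can verify the types, then the PoS of basic utility games is $1$. For communication equilibria, the bounds in that work are $\Omega(1/\sqrt n)$, obtained by ignoring all reports, and $4/5$, obtained from a two-player example.

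This leaves open whether a mediator who cannot verify types can overcome correlation at all. The difficulty is that every use of a report gives its sender a way to steer the other players. A player with almost nothing at stake may still gain by lying, and its lie may be costly for everyone else.

We answer the question in terms of how strictly truthfulness is enforced. We require exact obedience, and we allow a misreport to raise a type's expected payoff by a factor of at most $1+\eps$. The tolerance is multiplicative and applies to each type separately, so a type with a tiny payoff is given only a tiny allowance. Such an outcome is an exact equilibrium as soon as a liar forfeits an $\eps$ fraction of its payoff. We show that the PoS is then $\sqrt\eps$ up to polylogarithmic factors, and that a polylogarithmic loss is unavoidable.

\begin{table}[t]
\caption{Worst-case PoS in Bayesian basic utility games with correlated priors. Entries marked $\dagger$ are due to \citet{Fujii25}, whose upper bound for communication equilibria is $4/5$. Here $\delta>0$ and $\beta<2/5$ are fixed, and $n^{-\beta}\le\eps\le1$. Our lower bounds hold for all valid utility games.}
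\label{table}
\centering
\medskip
\begin{tabular}{lcc}
\toprule
Equilibrium concept & Lower bound & Upper bound\\
\midrule
Bayes--Nash equilibria & $\Omega(1/\sqrt n)^\dagger$ & $O(1/\sqrt n)^\dagger$\\
Communication equilibria & $\Omega(1/\sqrt n)^\dagger$ & $O(n^{-1/5+\delta})$\\
$\eps$-communication equilibria & $\Omega(\sqrt\eps/\log^{3/2}n)$ & $O(\sqrt{\eps/\log n})$\\
\quad in single-scale games & $\Omega(\sqrt{\eps/\log n})$ & $O(\sqrt{\eps/\log n})$\\
Bayesian solutions & $1^\dagger$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

Our main result is a mediator that works in every Bayesian valid utility game. Its starting point is that a small random sample of true types is very informative. If each type is published with probability $q$, then every equilibrium attains an $\Omega(\sqrt q)$ fraction of the optimum (\Cref{prop:sample}). The sample exposes the resources that many players compete for, and each player can then draw a shortlist of actions that avoid them.

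The mediator cannot publish reports in this way, since a sampled player could gain an unbounded factor by lying. It therefore proceeds in two steps. First, it publishes one \emph{announcement} for every player. With high probability this is the message that the player would most like to send, and only with small probability is it the reported type. A misreport then gains almost nothing, but the few true announcements are hidden among arbitrary ones. Second, the mediator uses all the reports to select a small set of useful announcements. The selection is differentially private, so it too is nearly immune to manipulation. It is based on a score that certifies high payoffs against every possible play of the other players, and so it remains valid even if false announcements are selected.

For the converse, we construct games in which inactive players have small stakes in the actions of active ones and can pretend to be active. Their incentive constraints telescope. As a result, a player among $m$ active players is advised at most $(1+\eps)^m$ times better than a player who is active alone.

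The results are as follows (see \Cref{table}).
\begin{itemize}
\item For $1/n\le\eps\le1$, the PoS for $\eps$-communication equilibria is $\Omega(\sqrt\eps/\log^{3/2}n)$ in every Bayesian valid utility game (\Cref{thm:lower}).
\item For $0\le\eps\le1$, there are Bayesian basic utility games in which this PoS is $O(\max\{\sqrt{\eps/\log n},\,n^{-1/5+\delta}\})$ (\Cref{thm:upper}).
\item For single-scale games, a class that includes all games with matroid rank welfare, the worst-case PoS is $\Theta(\sqrt{\eps/\log n})$ when $n^{-\beta}\le\eps\le1$ (\Cref{cor:tight}).
\end{itemize}

\begin{remark}
The lower bound does not extend to exact communication equilibria, as the case $\eps=0$ of the upper bound shows. We do not determine their PoS, which lies between $\Omega(n^{-1/2})$ and $O(n^{-1/5+\delta})$. For games with many scales, a factor $\log n$ remains between our two bounds. Our mediator is not claimed to be computationally efficient.
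\end{remark}

\subsection{Related work}

\citet{Vetta02} introduced valid and basic utility games and proved that their Nash equilibria attain half of the optimum. \citet{Roughgarden15a} recast the proof as a smoothness argument, which \citet{Roughgarden15b} and \citet{Syrgkanis12} carried over to independent types. \citet{Forges93} and \citet{Fujii23} compare the equilibrium concepts for mediated Bayesian games, and \citet{DM26} characterize the outcomes of exact communication equilibria. Multiplicatively approximate equilibria are a standard object in the study of the PoS \citep{CKS11}.

The closest work is that of \citet{Fujii25}, whose model we use. Our shortlists play a role similar to the sets of about $\sqrt n$ actions in the analysis of correlated priors there. The idea of a player who lies to protect a tiny stake comes from the $4/5$ example in the same paper.

\citet{MT07} introduced the exponential mechanism and observed that differential privacy \citep{DMNS06} implies multiplicative approximate truthfulness. \citet{KPRU14} used privacy to construct mediators, and further mediators were given by \citet{RR14} and \citet{CKRW15}. These works concern large games, in which each player has little influence, and their incentive guarantees are additive. \citet{HHRRW14} coordinate allocations through a privately computed public signal, assuming a large supply of each good. We also use a public signal, but make neither assumption.

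Choosing privately among candidates built from public data is a technique from private learning \citep{BNS15,ABM19}. In our setting no data are public, and the candidates have to be supplied by strategic players. The use of a sample to reduce all remaining marginal values resembles the sample-and-prune method of \citet{KMVV13}, and \Cref{lem:decoupling} is a decoupling argument in the sense of \citet{dlPG99}. Our upper bound uses the matroid construction of \citet{BH18}. Its telescoping step is analogous to packing arguments in differential privacy \citep{HT10}.

\section{Preliminaries}

\subsection{Bayesian games with submodular social welfare}

Let $N=[n]$, with $n\ge2$, be the set of players. Player $i$ has a type $\theta_i$ in a finite set $\Theta_i$. The profile $\theta\in\Theta=\prod_i\Theta_i$ is drawn from an arbitrary prior $\rho$, under which each individual type has positive probability. Type $\theta_i$ has a finite nonempty action set $A_i^{\theta_i}$. These sets are pairwise disjoint, $E$ is their union, and $A^\theta=\prod_iA_i^{\theta_i}$. We identify an action profile with the set of its actions.

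The social welfare is a monotone submodular function $f\colon2^E\to\mathbb R_{\ge0}$, and player $i$ has a payoff function $v_i\ge0$ on action profiles. The game is a \emph{Bayesian valid utility game} if every profile $a$ satisfies
\[
\sum_{i\in N}v_i(a)\le f(a)\qquad\text{and}\qquad v_i(a)\ge f(a)-f(a_{-i})\quad\text{for all }i\in N.
\]
It is a \emph{Bayesian basic utility game} if the second condition is always an equality. In that case the first follows from submodularity. We write $\OPT(\theta)=\max_{a\in A^\theta}f(a)$ and $\OPT=\E_{\theta\sim\rho}[\OPT(\theta)]$.

\subsection{Equilibrium concepts}

A mediator is a map $\pi$ that assigns to every reported profile $\theta\in\Theta$ a distribution $\pi(\theta)$ over $A^\theta$. It draws $a\sim\pi(\theta)$ and privately recommends $a_i$ to player $i$. A player of type $\theta_i$ can deviate by reporting $\theta_i'$ and applying a map $\phi\colon A_i^{\theta_i'}\to A_i^{\theta_i}$ to the recommendation. If the others are truthful and obedient, its expected payoff is
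\[
u_i(\theta_i;\theta_i',\phi)=\E_{\theta_{-i}\sim\rho|_{\theta_i}}\left[\E_{a\sim\pi(\theta_i',\theta_{-i})}\left[v_i(\phi(a_i),a_{-i})\right]\right].
\]
Let $u_i(\theta_i)=u_i(\theta_i;\theta_i,\mathrm{id})$.

\begin{definition}
A mediator $\pi$ is a \emph{Bayesian solution} if $u_i(\theta_i;\theta_i,\phi)\le u_i(\theta_i)$ for all $i$, $\theta_i$ and $\phi$. For $\eps\ge0$, a Bayesian solution is an \emph{$\eps$-communication equilibrium} if
\[
u_i(\theta_i;\theta_i',\phi)\le(1+\eps)\,u_i(\theta_i)\qquad\text{for all }i,\ \theta_i,\ \theta_i'\text{ and }\phi.
\]
The \emph{social welfare} of $\pi$ is $\E_{\theta\sim\rho}\E_{a\sim\pi(\theta)}[f(a)]$. The PoS for $\eps$-communication equilibria is the supremum of their social welfare divided by $\OPT$.
\end{definition}

The case $\eps=0$ is the usual communication equilibrium.

\subsection{Submodular functions}

We write $f(Y\mid X)=f(X\cup Y)-f(X)$, and we omit braces around single elements. This quantity is nonnegative, nonincreasing in $X$, and subadditive in $Y$.

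Equilibrium conditions will enter through the following observation. Let $X$ be an action profile, and let $L$ be a nonempty set of at most $K$ actions available to player $i$. In a valid utility game, $v_i(a_i',X_{-i})\ge f(a_i'\mid X_{-i})\ge f(a_i'\mid X)$. Hence, for $a_i'$ uniform in $L$,
\begin{equation}\label{eq:deviation}
\E\left[v_i(a_i',X_{-i})\right]\ge\frac{f(L\mid X)}{K}.
\end{equation}

\section{The value of a sample of types}\label{sec:sample}

This section develops the combinatorial part of the lower bound. In \Cref{sec:hints}, we describe how players turn a few announced types into shortlists. In \Cref{sec:verified}, we show that a random sample of true types yields good shortlists. In \Cref{sec:score}, we express this through a score on which each player has little influence. A positive integer $K$ is fixed throughout.

\subsection{Hints and shortlists}\label{sec:hints}

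For $t\in\Theta_i$ and $C\subseteq E$, let $L(t,C)$ be a fixed maximizer of $f(L\mid C)$ among the nonempty sets $L\subseteq A_i^t$ with $|L|\le K$.

Let $\theta\in\Theta$ be the type profile and $\hat\theta\in\Theta$ a profile of public \emph{announcements}, which need not be true. A \emph{hint} is a set $G\subseteq N$. It defines sets $C_0=\emptyset$ and
\[
C_i=\begin{cases}C_{i-1}\cup L(\hat\theta_i,C_{i-1})&\text{if }i\in G,\\ C_{i-1}&\text{otherwise.}\end{cases}
\]
The \emph{shortlist} of player $i$ and its \emph{apparent value} are
\[
L_i=L(\theta_i,C_{i-1}),\qquad w_i=f(L_i\mid C_{i-1}).
\]
The sets $C_i$ depend only on $G$ and the announcements of its members. Player $i$ can compute $L_i$ from these data and its own type.

\begin{lemma}\label{lem:list}
For all $X\subseteq E$, $D\subseteq N$ and actions $o_i\in A_i^{\theta_i}$,
\[
f(\{o_i:i\in D\})\le f(X)+f(C_n\mid\emptyset)+\sum_{i\in D}\left(f(L_i\mid X)+\frac{w_i}{K}\right).
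\]
\end{lemma}

\begin{proof}
We first show that $f(o_i\mid C_{i-1}\cup L_i)\le w_i/K$. If $o_i\in L_i$, the left-hand side is zero. If $|L_i|<K$, it is zero by the optimality of $L_i$. Otherwise $|L_i|=K$. Submodularity gives $\sum_{a\in L_i}f(a\mid C_{i-1}\cup(L_i\setminus a))\le w_i$, so some $a\in L_i$ has a term of at most $w_i/K$. Replacing $a$ by $o_i$ cannot improve $L_i$. Therefore
\[
f(o_i\mid C_{i-1}\cup L_i)\le f(o_i\mid C_{i-1}\cup(L_i\setminus a))\le f(a\mid C_{i-1}\cup(L_i\setminus a))\le w_i/K.
\]
The lemma follows by starting from $X$ and adding $C_n$, then the sets $L_i$ for $i\in D$, and then the actions $o_i$ for $i\in D$.
\end{proof}

\subsection{Random hints}\label{sec:verified}

The next lemma says that if the hint is a random sample of true types, then no set $X$ of small value can account for large apparent values. It is essential that $X$ may depend on the hint.

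\begin{lemma}\label{lem:decoupling}
Fix $\theta$ and let $\hat\theta=\theta$. Let $G$ be a random hint, and put $q_i=\Pr(i\in G\mid G\cap[i-1])$. For any random set $X\subseteq E$ on the same probability space,
\[
\E[f(C_n\mid\emptyset)]=\E\Big[\sum_{i\in N}q_iw_i\Big]\le2\,\E\Big[f(X)+\sum_{i\in N}q_i\min\{w_i,f(L_i\mid X)\}\Big].
\]
\end{lemma}

\begin{proof}
We have $f(C_n\mid\emptyset)=\sum_{i\in G}w_i$, and $w_i$ is determined by $G\cap[i-1]$. This gives the equality.

Take uniform variables $\xi_1,\dots,\xi_n$ in $[0,1]$, independent of each other and of $(G,X)$, and let $G'=\{i:\xi_i<q_i\}$. Define
\[
Y_i=\bigcup\{L_j:j\le i,\ j\in G\cup G'\},\qquad g_i=f(L_i\mid Y_{i-1}).
\]
Then $C_i\subseteq Y_i$. Given $G\cap[i-1]$ and $G'\cap[i-1]$, the number $g_i$ is determined, and the events $i\in G$ and $i\in G'$ each have probability $q_i$. Hence
\begin{equation}\label{eq:ghost}
\E[f(C_n\mid\emptyset)]\le\E[f(Y_n\mid\emptyset)]=\E\Big[\sum_{i\in G\cup G'}g_i\Big]\le2\,\E\Big[\sum_{i\in G'}g_i\Big].
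\end{equation}
For $i\in G'$ we have $Y_i=Y_{i-1}\cup L_i$, and so
\[
g_i=f(X\mid Y_{i-1})-f(X\mid Y_i)+f(L_i\mid Y_{i-1}\cup X).
\]
The sequence $f(X\mid Y_i)$ is nonnegative and nonincreasing, so the differences sum to at most $f(X)$. The last term is at most $\min\{w_i,f(L_i\mid X)\}$, which is determined by $(G,X)$. Given $(G,X)$, the event $i\in G'$ has probability $q_i$. Substituting in \eqref{eq:ghost} completes the proof.
\end{proof}

This already shows what a mediator could achieve if it were able to verify a few types. The following proposition is not needed later, but it explains the square root in our bounds.

\begin{proposition}\label{prop:sample}
Consider a Bayesian valid utility game in which each player's true type is published before play, independently with probability $q\in(0,1]$. Every Bayes--Nash equilibrium of the resulting game has social welfare at least $\sqrt q\,\OPT/13$.
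\end{proposition}

\begin{proof}
Let $K=\lceil1/\sqrt q\rceil$, and let $G$ be the set of players whose types are published. Let $X$ be the equilibrium action profile and $W=\E[f(X)]$. Each player can deviate to a uniform element of its shortlist. By \eqref{eq:deviation} and $\sum_iv_i\le f$, we have $\E[\sum_if(L_i\mid X)]\le KW$. \Cref{lem:decoupling}, applied for each $\theta$, gives
\[
\E[f(C_n\mid\emptyset)]=q\,\E\Big[\sum_iw_i\Big]\le(2+2qK)W.
\]
Now \Cref{lem:list}, with $D=N$ and an optimal profile, yields
\[
\OPT\le\Big(1+(2+2qK)+K+\frac{2}{qK}+2\Big)W\le\frac{13}{\sqrt q}\,W.\qedhere
\]
\end{proof}

\subsection{Scoring a hint}\label{sec:score}

Fix a \emph{scale} $\tau>0$ and a set $M\subseteq N$ of \emph{voters}. The \emph{score} of a hint $G$ is
\begin{equation}\label{eq:score}
\score_\tau(G)=\min_{X\subseteq E}\left\{\frac{Kf(X)}{\tau}+\Big|\Big\{i\in M:f(L_i\mid X)>\frac\tau4\Big\}\Big|\right\}.
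\end{equation}
A high score says that, whatever the players do, either the social welfare is large or many voters have a valuable shortlist. For fixed announcements, the type of a voter affects only one indicator in \eqref{eq:score}.

Call a set $D\subseteq N$ \emph{$\tau$-productive} under $\theta$ if there are actions $o_i\in A_i^{\theta_i}$ such that
\[
f(\{o_i:i\in D'\}\mid\emptyset)\ge\tau|D'|\qquad\text{for every }D'\subseteq D.
\]
The next lemma finds a hint whose size is a $1/K^2$ fraction of $|D|$ and whose score is a constant fraction of $|D|$.

\begin{lemma}\label{lem:good-hint}
Let $K\ge20$ and $q=1/K^2$. Fix $\theta$ and a $\tau$-productive set $D\subseteq M$. Let $H\subseteq N$ contain each player independently with probability $q$, and suppose that $\hat\theta$ agrees with $\theta$ on $H$. Then there is a random hint $G\subseteq H$ with
\[
\E[|G|]\le\frac{|D|}{K^2}\qquad\text{and}\qquad\E[\score_\tau(G)]\ge\frac{3|D|}{20}.
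\]
\end{lemma}

\begin{proof}
Process the players in increasing order. Put $i\in H\cap D$ into $G$ with probability $\min\{1,K\tau/w_i\}$, read as $1$ if $w_i=0$, and put no other player into $G$. The bound on $\E[|G|]$ is immediate. Only announcements of members of $G$ are used, so we may assume that $\hat\theta=\theta$. In the notation of \Cref{lem:decoupling}, $q_i=0$ for $i\notin D$, while $q_i\le q$ and $q_iw_i=q\min\{w_i,K\tau\}$ for $i\in D$. In particular,
\begin{equation}\label{eq:context}
\E[f(C_n\mid\emptyset)]\le qK\tau|D|=\tau|D|/K.
\end{equation}
Let $X$ attain the minimum in \eqref{eq:score}, and define
\[
D_0=\{i\in D:f(L_i\mid X)>\tau/4\},\quad D_1=\{i\in D:w_i>K\tau/2\},\quad D_2=D\setminus(D_0\cup D_1).
\]

We first bound $D_1$. For $i\in D$,
\[
q_i\min\{w_i,f(L_i\mid X)\}\le q\min\{K\tau,f(L_i\mid X)\}\le q\left(K\tau\,\one[i\in D_0]+\tau/4\right).
\]
Also $q_iw_i\ge qK\tau/2$ for $i\in D_1$. \Cref{lem:decoupling} therefore gives
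\[
\frac{qK\tau}{2}\E[|D_1|]\le2\,\E[f(X)]+2qK\tau\,\E[|D_0|]+\frac{q\tau|D|}{2},
\]
that is,
\begin{equation}\label{eq:D1}
\E[|D_1|]\le\frac{4K}{\tau}\E[f(X)]+4\,\E[|D_0|]+\frac{|D|}{K}.
\end{equation}

Next we bound $D_2$. Since $D$ is $\tau$-productive, \Cref{lem:list} gives
\[
\tau|D_2|\le f(X)+f(C_n\mid\emptyset)+\Big(\frac14+\frac12\Big)\tau|D_2|.
\]
Together with \eqref{eq:context}, this implies
\begin{equation}\label{eq:D2}
\E[|D_2|]\le\frac4\tau\E[f(X)]+\frac{4|D|}{K}.
\end{equation}
Adding $\E[|D_0|]$ to \eqref{eq:D1} and \eqref{eq:D2}, we obtain
\[
|D|\le5\,\E[|D_0|]+\frac{4K+4}{\tau}\E[f(X)]+\frac{5|D|}{K}\le5\,\E[\score_\tau(G)]+\frac{|D|}{4}.\qedhere
\]
\end{proof}

\section{Lower bound in Bayesian valid utility games}\label{sec:lower}

We now prove the main theorem. \Cref{sec:mediator} defines the mediator, \Cref{sec:incentives} verifies its incentive constraints, and \Cref{sec:welfare} bounds its social welfare. For $\eps\in(0,1]$, set
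\[
\eta=\frac\eps8,\qquad\omega=\frac{\eta}{20n},\qquad K=\left\lceil\sqrt{\frac{20\ln(1/\omega)}{\eta}}\,\right\rceil,\qquad q=\frac1{K^2},\qquad R=\lceil\log_2(4n)\rceil.
\]
Note that $K\ge20$ and $q\le\eps/160$. If $\eps\ge1/n$, then $K=O(\sqrt{(\log n)/\eps})$.

\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1]$, every Bayesian valid utility game has an $\eps$-communication equilibrium with social welfare at least $\OPT/(401KR)$. In particular, for $\eps\ge1/n$, the price of stability for $\eps$-communication equilibria is $\Omega(\sqrt\eps/\log^{3/2}n)$.
\end{theorem}

\subsection{The mediator}\label{sec:mediator}

For $t\in\Theta_i$, let $V(t)=\max_{a\in A_i^t}f(a\mid\emptyset)$. Say that $t$ \emph{votes at} $j\in\mathbb Z$ if
\[
\frac{V(t)}{4n}<2^j\le V(t).
\]
Two such exponents differ by less than $R$. Hence a type votes at no more than one exponent in each residue class modulo $R$. Let $J$ be the finite set of exponents at which some type votes. At scale $2^j$, the voters in \eqref{eq:score} are the players whose types vote at $j$.

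We define an auxiliary \emph{announcement game}, with the same prior and payoffs as the original game.
\begin{enumerate}
\item Each player $i$ learns $\theta_i$ and sends a message $z_i\in\Theta_i$.
\item A hidden set $H$ contains each player independently with probability $q$. The announcement $\hat\theta_i$ is $\theta_i$ if $i\in H$ and $z_i$ otherwise.
\item A residue $r\in\{0,\dots,R-1\}$ is drawn uniformly. For each $j\in J$ with $j\equiv r\pmod R$, a hint $G_j$ is drawn independently with
\begin{equation}\label{eq:exp}
\Pr(G_j=G)\ \propto\ \omega^{|G|}\exp\big(\eta\,\score_{2^j}(G)\big).
\end{equation}
The scores are computed from $\hat\theta$ and $\theta$.
\item The \emph{signal} $(\hat\theta,r,(G_j)_j)$ is published, and each player $i$ chooses an action in $A_i^{\theta_i}$.
\end{enumerate}
A \emph{plan} for type $\theta_i$ is a pair $(z_i,\alpha_i)$, where $\alpha_i$ maps signals to $A_i^{\theta_i}$. There are finitely many plans, so the announcement game has a Bayes--Nash equilibrium $\sigma$ in mixed plans. Any such equilibrium will do.

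Given a reported profile $\theta$, the mediator draws a plan from $\sigma_i(\theta_i)$ for each player, runs the announcement game as if $\theta$ were true, and recommends the resulting actions. This defines $\pi(\theta)$ for every $\theta\in\Theta$. The players themselves only report a type and receive a recommendation.

\subsection{Incentive constraints}\label{sec:incentives}

A report is used in two places: it determines the player's announcement, and it enters the scores. We first bound the second effect.

\begin{lemma}\label{lem:privacy}
Fix $\hat\theta$, $r$, $i$ and $\theta_{-i}$. Replacing $\theta_i$ by $\theta_i'$ in step~3 multiplies the probability of each outcome $(G_j)_j$ by at most $\rme^{2\eta}$.
\end{lemma}

\begin{proof}
Compare both distributions with the one in which player $i$ is removed from every set of voters. The latter does not depend on the type of $i$, because the other shortlists depend only on $\hat\theta$, $\theta_{-i}$ and the hint. Restoring $i$, with either type, affects at most one exponent $j\equiv r$. There it raises the score of every hint by an amount in $[0,1]$. Each weight in \eqref{eq:exp}, and also their sum, is thus multiplied by a factor in $[1,\rme^\eta]$. So each probability changes by a factor in $[\rme^{-\eta},\rme^\eta]$.
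\end{proof}

\begin{lemma}\label{lem:ic}
The mediator $\pi$ is an $\eps$-communication equilibrium.
\end{lemma}

\begin{proof}
Fix $i$ and $\theta_i$. The payoff $u_i(\theta_i)$ is the equilibrium payoff of this type in the announcement game. Reporting truthfully and applying $\phi$ amounts to replacing each plan $(z,\alpha)$ by $(z,\phi\circ\alpha)$. This is not profitable, so $\pi$ is a Bayesian solution.

For $z\in\Theta_i$ and a map $\alpha$ from signals to $A_i^{\theta_i}$, let $U(z,\alpha)$ be the expected payoff of type $\theta_i$ when its announcement is set to $z$, it acts according to $\alpha$, the scores use the true types, and the others follow $\sigma$. The plan $(z,\alpha)$ earns $(1-q)U(z,\alpha)+qU(\theta_i,\alpha)$. Since payoffs are nonnegative and $\sigma$ is an equilibrium,
\begin{equation}\label{eq:any-announcement}
U(z,\alpha)\le\frac{u_i(\theta_i)}{1-q}\qquad\text{for all }z\text{ and }\alpha.
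\end{equation}

Now suppose that the player reports $\theta_i'$ and applies $\phi$. Condition on the plan $(z',\alpha')$ drawn for it and on its announcement $\hat\theta_i\in\{z',\theta_i'\}$. These are independent of the other players' types, plans and announcements, and of $r$. The player acts according to $\phi\circ\alpha'$, and the others act according to their plans and the signal. The only difference from the experiment defining $U(\hat\theta_i,\phi\circ\alpha')$ is that the scores use $\theta_i'$. By \Cref{lem:privacy}, nonnegativity of payoffs and \eqref{eq:any-announcement},
\[
u_i(\theta_i;\theta_i',\phi)\le\frac{\rme^{2\eta}}{1-q}\,u_i(\theta_i)\le\Big(1+\frac\eps3\Big)\Big(1+\frac\eps{80}\Big)u_i(\theta_i)\le(1+\eps)\,u_i(\theta_i).\qedhere
\]
\end{proof}

\subsection{Social welfare}\label{sec:welfare}

The selected hint has a high score, whatever messages the players send.

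\begin{lemma}\label{lem:selected}
Fix $\theta$, the messages $z$, a scale $\tau$ and a set of voters $M$. Let $D\subseteq M$ be $\tau$-productive under $\theta$. Generate $\hat\theta$ as in step~2, and draw $G$ with probability proportional to $\omega^{|G|}\exp(\eta\,\score_\tau(G))$. Then $\E[\score_\tau(G)]\ge|D|/20$.
\end{lemma}

\begin{proof}
Scores are nonnegative, so assume $|D|\ge1$. Condition on $\hat\theta$, and let $Z$ be the sum of the weights. By Jensen's inequality,
\[
\exp\big(-\eta\,\E[\score_\tau(G)]\big)\le\E\big[\rme^{-\eta\,\score_\tau(G)}\big]=\frac{(1+\omega)^n}{Z}\le\frac{\rme^{\eta/20}}{Z}.
\]
Bounding $Z$ from below by the weight of any one hint $G^*$ gives
\[
\E[\score_\tau(G)\mid\hat\theta]\ge\score_\tau(G^*)-\frac{\ln(1/\omega)}{\eta}|G^*|-\frac1{20}.
\]
Take for $G^*$ the random hint of \Cref{lem:good-hint}. Since $\ln(1/\omega)/\eta\le K^2/20$, the right-hand side has expectation at least $(3|D|-|D|-1)/20\ge|D|/20$.
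\end{proof}

\begin{proof}[Proof of \Cref{thm:lower}]
By \Cref{lem:ic}, it remains to bound the social welfare. Let $X$ be the action profile played under $\sigma$, and put $W=\E[f(X)]$.

We first bound the scores from above. If $\theta_i$ votes at some $j\equiv r$, let $L_i$ be its shortlist for the hint $G_j$, and put $y_i=f(L_i\mid X)$. Otherwise put $y_i=0$. Player $i$ can keep its message and play a uniform element of $L_i$ whenever this list is defined. This changes neither the signal nor the other players' actions. By \eqref{eq:deviation} and the equilibrium condition,
\[
\E\Big[\sum_iy_i\Big]\le K\,\E\Big[\sum_iv_i(X)\Big]\le KW.
\]
Substituting the realized profile $X$ in \eqref{eq:score} shows that $2^j\score_{2^j}(G_j)\le Kf(X)+4\sum_iy_i$ for every hint $G_j$ that is drawn. Let $S$ be the largest of the numbers $2^j\score_{2^j}(G_j)$, or $0$ if no hint is drawn. Then
\begin{equation}\label{eq:score-upper}
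\E[S]\le5KW.
\end{equation}

We next bound $\E[S]$ from below. Fix $\theta$ and $z$, and let $o\in A^\theta$ be optimal. Put
\[
s_i=f(o_i\mid\{o_1,\dots,o_{i-1}\}),\qquad\Delta=\sum_is_i=\OPT(\theta)-f(\emptyset),
\]
and suppose $\Delta>0$. For each integer $j$ with $\Delta/(4n)<2^j\le\Delta$, let
\[
D_j=\{i:2^j\le s_i<2^{j+1}\}.
\]
These exponents have distinct residues modulo $R$. By submodularity, $D_j$ is $2^j$-productive. Its members vote at $j$, because $s_i\le V(\theta_i)\le\Delta$. Every player with $s_i\ge\Delta/(2n)$ lies in some $D_j$, and these players contribute at least $\Delta/2$ in total. Hence $\sum_j2^j|D_j|\ge\Delta/4$. Each residue is drawn with probability $1/R$, independently of $H$, so \Cref{lem:selected} gives
\[
\E[S\mid\theta,z]\ge\frac1R\sum_j\frac{2^j|D_j|}{20}\ge\frac{\Delta}{80R}.
\]
The resulting bound is trivial if $\Delta=0$. Averaging and using \eqref{eq:score-upper}, we obtain $\OPT-f(\emptyset)\le400KRW$. Since $f(\emptyset)\le W$, the theorem follows.
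\end{proof}

The factor $R$ is only the cost of guessing the scale. Let $\nu_\tau(\theta)$ be the largest size of a $\tau$-productive set under $\theta$. Call a game \emph{single-scale} if $\tau\,\E[\nu_\tau(\theta)]\ge\OPT/2$ for some $\tau>0$. For example, if $f$ is a matroid rank function, then $\nu_1(\theta)=\OPT(\theta)$. This includes the games in which each player picks one resource and the social welfare is the number of distinct resources picked.

\begin{proposition}\label{prop:single}
For every $\eps\in(0,1]$, every single-scale Bayesian valid utility game has an $\eps$-communication equilibrium with social welfare at least $\OPT/(200K)$.
\end{proposition}

\begin{proof}
In step~3, draw just one hint $G$, at the scale $\tau$ and with all players as voters. The proofs of \Cref{lem:privacy}, \Cref{lem:ic} and \eqref{eq:score-upper} are unchanged. Together with \Cref{lem:selected}, they give
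\[
5KW\ge\tau\,\E[\score_\tau(G)]\ge\tau\,\E[\nu_\tau(\theta)]/20\ge\OPT/40.\qedhere
\]
\end{proof}

\section{Upper bound in Bayesian basic utility games}\label{sec:upper}

This section shows that both the factor $\sqrt\eps$ and a factor $\sqrt{\log n}$ are necessary. \Cref{sec:pools} constructs the main part of the social welfare function, and \Cref{sec:game} defines the game and analyzes its equilibria.

\begin{theorem}\label{thm:upper}
Fix $\delta\in(0,1/5)$. For all sufficiently large $n$ and all $\eps\in[0,1]$, there is an $n$-player single-scale Bayesian basic utility game in which the price of stability for $\eps$-communication equilibria is
\[
O\left(\max\left\{\sqrt{\frac{\eps}{\log n}},\ n^{-1/5+\delta}\right\}\right).
\]
The implied constant and the threshold for $n$ depend only on $\delta$.
\end{theorem}

In this section we use the parameters
\[
\kappa=\lceil1/\delta\rceil,\qquad K=\left\lfloor\min\left\{n^{1/5-\delta},\sqrt{\frac{\ln n}{2\eps}}\right\}\right\rfloor,\qquad m=K^2,\qquad d=\lfloor n/m\rfloor,
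\]
where the second entry of the minimum is infinite if $\eps=0$. As $n$ grows, $K$ tends to infinity uniformly in $\eps$. The players are the elements of $[m]\times[d]$. The remaining $n-md$ players have one type and one action that never affects $f$, and we ignore them.

\subsection{Pools and a matroid}\label{sec:pools}

For each $h\in[n]$ and $c\in[m]$, take a permutation $\psi_{h,c}$ of $[d]$. For $x\in[d]$, the set
\[
P=\{(c,\psi_{h,c}(x)):c\in[m]\}
\]
is a \emph{pool} of \emph{color} $h(P)=h$. There are $nd$ pools, indexed by $(h,x)$. Each has $m$ players, and each player lies in exactly one pool of each color. For a family $\mathcal J$ of pools, let
\[
\ex(\mathcal J)=m|\mathcal J|-\Big|\bigcup_{P\in\mathcal J}P\Big|.
\]
The following is a standard random construction, proved in \Cref{app}.

\begin{lemma}\label{lem:expansion}
For sufficiently large $n$, the permutations can be chosen so that $\ex(\mathcal J)\le\kappa|\mathcal J|$ whenever $|\mathcal J|\le2K$.
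\end{lemma}

Fix such permutations. Since $m>2\kappa$ for large $n$, different pools are different sets of players.

Give player $i$ the set of \emph{tokens} $T_i=\{i\}\times[K]^n$, and for $h\in[n]$ let $T_{i,h}=\{(i,x)\in T_i:x_h=1\}$. With $b=K^{n-1}$, we have
\[
|T_i|=Kb,\qquad|T_{i,h}|=b,\qquad|T_{i,h}\cap T_{i,h'}|=b/K\quad(h\ne h').
\]
The \emph{good} and \emph{bad} tokens of a pool $P$ are
\[
\Gamma_P=\bigcup_{i\in P}T_{i,h(P)},\qquad B_P=\bigcup_{i\in P}\big(T_i\setminus T_{i,h(P)}\big).
\]

\begin{lemma}\label{lem:matroid}
There is a matroid on the tokens, of rank $mb$, in which $\Gamma_P$ is independent and $\rank(B_P)\le2\kappa Kb$ for every pool $P$.
\end{lemma}

\begin{proof}
We use the construction of \citet{BH18}. Write $B(\mathcal J)=\bigcup_{P\in\mathcal J}B_P$ and
\[
\capa(\mathcal J)=2\kappa Kb|\mathcal J|-\Big(\sum_{P\in\mathcal J}|B_P|-|B(\mathcal J)|\Big).
\]
A player who lies in $t\ge1$ pools of $\mathcal J$ contributes at most $(t-1)Kb$ to the expression in parentheses. That expression is therefore at most $Kb\,\ex(\mathcal J)$, and \Cref{lem:expansion} gives
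\begin{equation}\label{eq:cap}
\capa(\mathcal J)\ge\kappa Kb|\mathcal J|\qquad\text{for }|\mathcal J|\le2K.
\end{equation}
Call a set $I$ of tokens independent if $|I|\le mb$ and $|I\cap B(\mathcal J)|\le\capa(\mathcal J)$ for all $\mathcal J$ with $|\mathcal J|<K$. This family contains $\emptyset$ and is closed under taking subsets.

To verify the exchange property, let $I$ and $I'$ be independent with $|I|<|I'|$. The integer-valued function $g(\mathcal J)=\capa(\mathcal J)-|I\cap B(\mathcal J)|$ equals $|B(\mathcal J)\setminus I|$ plus a modular function, so it is submodular. It is nonnegative for $|\mathcal J|<K$. It is positive for $K\le|\mathcal J|\le2K$, by \eqref{eq:cap} and $|I|<mb$. Call $\mathcal J$ \emph{tight} if $|\mathcal J|<K$ and $g(\mathcal J)=0$. If $\mathcal J$ and $\mathcal J'$ are tight, then $g(\mathcal J\cup\mathcal J')\le-g(\mathcal J\cap\mathcal J')\le0$, so their union is tight. As $\emptyset$ is tight, some tight family $\mathcal J^*$ contains all the others. We have $|I'\cap B(\mathcal J^*)|\le|I\cap B(\mathcal J^*)|$, so $I'\setminus I$ has a token outside $B(\mathcal J^*)$. Adding it to $I$ violates no constraint.

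The family $\{P\}$ gives $\rank(B_P)\le2\kappa Kb$. Finally, $|\Gamma_P|=mb$, and $\Gamma_P$ is disjoint from $B_P$. If $1\le|\mathcal J|<K$, then at most $\ex(\mathcal J\cup\{P\})\le2\kappa|\mathcal J|$ players of $P$ lie in a pool of $\mathcal J$ other than $P$. Hence $|\Gamma_P\cap B(\mathcal J)|\le2\kappa b|\mathcal J|\le\capa(\mathcal J)$, and $\Gamma_P$ is independent.
\end{proof}

\subsection{The game}\label{sec:game}

Each player is either \emph{on} or \emph{off}. We identify a type profile with the set $s$ of players who are on. When on, player $i$ has the actions $a_{i,1},\dots,a_{i,n}$. When off, it has the single action $a_{i,0}$.

The social welfare function is $f=f_1+f_2$, where
\[
f_1(X)=\frac1b\rank\Big(\bigcup\{T_{i,h}:a_{i,h}\in X,\ h\ge1\}\Big).
\]
The function $f_2$ gives the off players their stakes. A \emph{stake} is a triple $(k,i,P)$, where $k$ and $i$ are distinct members of the pool $P$. It is \emph{covered} by
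\begin{itemize}
\item every action of $k$,
\item every action of $i$ except $a_{i,h(P)}$, and
\item every action $a_{j,h}$ with $j\notin P$ and $h\ge1$.
\end{itemize}
Let $f_2(X)$ be the fraction of all stakes that are covered by $X$. Both $f_1$ and $f_2$ are monotone and submodular, and $f_2=1$ on every action profile. Setting $v_i(a)=f(a)-f(a_{-i})$ gives a Bayesian basic utility game.

If $s$ is the set of players who are on and $k\notin s$, then the payoff of $k$ is the fraction of stakes that only $k$ covers. Up to a fixed positive factor, this is
\begin{equation}\label{eq:off-payoff}
\sum_{P\supseteq s\cup\{k\}}\ \sum_{i\in s}\one[a_i=a_{i,h(P)}].
\end{equation}

It remains to define the prior. For $1\le t\le m-1$, every set of $t$ players that is contained in some pool has probability
\[
\rho_t=\frac{\gamma\,(1+\eps)^{-t}}{\binom mt\,t\,(m-t)},
\]
where $\gamma>0$ is chosen so that these sets have total probability $1/m$. With the remaining probability $1-1/m$, the set $s$ is a uniformly random pool.

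When a pool is on, its members should all play its color. The next lemma shows that the mediator can rarely tell them to do so. For a mediator $\pi$ and $1\le t\le m$, let
\[
p_t=\E_{P,s,i}\left[\Pr_{a\sim\pi(s)}\big(a_i=a_{i,h(P)}\big)\right],
\]
where $P$ is a uniform pool, $s$ is a uniform $t$-subset of $P$, and $i$ is uniform in $s$.

\begin{lemma}\label{lem:chain}
Every $\eps$-communication equilibrium satisfies $p_m\le(1+\eps)^{m-1}/n$.
\end{lemma}

\begin{proof}
Consider the deviation in which an off player $k$ reports that it is on and then plays its only action. The other players then follow $\pi(s\cup\{k\})$ instead of $\pi(s)$. Multiply the incentive constraint by the probability that $k$ is off, and sum over $k$. By \eqref{eq:off-payoff}, the result is
\begin{multline*}
\sum_{t=1}^{m-1}\rho_t\sum_P\sum_{\substack{s\subseteq P\\|s|=t}}\sum_{k\in P\setminus s}\sum_{i\in s}\ \Pr_{a\sim\pi(s\cup\{k\})}\big(a_i=a_{i,h(P)}\big)\\
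\le(1+\eps)\sum_{t=1}^{m-1}\rho_t\sum_P\sum_{\substack{s\subseteq P\\|s|=t}}\sum_{k\in P\setminus s}\sum_{i\in s}\ \Pr_{a\sim\pi(s)}\big(a_i=a_{i,h(P)}\big).
\end{multline*}
For each $t$, there are $nd\binom mt(m-t)t$ terms on each side. Their average is $p_t$ on the right. On the left it is $p_{t+1}$, because each triple $(P,s\cup\{k\},i)$ occurs exactly $t$ times. By the choice of $\rho_t$,
\[
\sum_{t=1}^{m-1}(1+\eps)^{-t}p_{t+1}\le\sum_{t=1}^{m-1}(1+\eps)^{-(t-1)}p_t.
\]
Cancelling common terms leaves $(1+\eps)^{-(m-1)}p_m\le p_1$. Finally, $p_1=1/n$. Indeed, given $s=\{i\}$, the color of $P$ is uniform in $[n]$, and $\pi(\{i\})$ does not depend on it.
\end{proof}

\begin{proof}[Proof of \Cref{thm:upper}]
Suppose that the pool $P$ is on. If all its members play $h(P)$, they select the independent set $\Gamma_P$, and $f_1=m$. This also shows that $P$ is $1$-productive. Since $f\le m+1$ everywhere, we have $m\le\OPT\le m+1$ and $\E[\nu_1]\ge m-1$. So the game is single-scale.

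For an arbitrary action profile, every selected token lies in $B_P$ or in $\Gamma_P$. A member who plays $h(P)$ selects $b$ good tokens, and any other member selects $b/K$. \Cref{lem:matroid} therefore gives
\[
f_1(a)\le2\kappa K+\frac mK+\big|\{i\in P:a_i=a_{i,h(P)}\}\big|.
\]
In an $\eps$-communication equilibrium, the last term has mean $mp_m$ over a uniform pool. By \Cref{lem:chain} and $\eps m\le(\ln n)/2$, we have $p_m\le\rme^{\eps m}/n\le n^{-1/2}\le1/K$. The type profiles that are not pools contribute at most $1$ to the expectation of $f_1$, and $f_2$ contributes $1$. The social welfare is thus at most $(2\kappa+2)K+2$. Dividing by $\OPT\ge K^2$ bounds the PoS by $(2\kappa+4)/K$, as required.
\end{proof}

Combining \Cref{thm:lower}, \Cref{prop:single} and \Cref{thm:upper}, with $\delta<1/5-\beta/2$, gives the trade-off stated in the introduction.

\begin{corollary}\label{cor:tight}
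Fix $\beta\in(0,2/5)$, and let $n^{-\beta}\le\eps\le1$. In both Bayesian valid and Bayesian basic utility games with $n$ players, the worst-case price of stability for $\eps$-communication equilibria is $\Omega(\sqrt\eps/\log^{3/2}n)$ and $O(\sqrt{\eps/\log n})$. Over single-scale games, it is $\Theta(\sqrt{\eps/\log n})$.
\end{corollary}

\appendix

\section{Omitted proof}\label{app}

\begin{proof}[Proof of \Cref{lem:expansion}]
Choose the permutations independently and uniformly at random. For large $n$, we have $d\ge n/(2K^2)\ge4K$ and $m\ge\kappa$. Fix a family $\mathcal J$ of $t$ pool indices, where $1\le t\le2K$, and reveal the $mt$ members of its pools one at a time. Then $\ex(\mathcal J)$ is the number of times that a player already seen is revealed again.

Given the past, each new member is uniform over at least $d-t$ players with the prescribed first coordinate. At most $t$ of them have been seen. So each step is a repetition with conditional probability at most $t/(d-t)\le4K/d$. It follows that
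\[
\Pr\big(\ex(\mathcal J)\ge\kappa t\big)\le\binom{mt}{\kappa t}\Big(\frac{4K}{d}\Big)^{\kappa t}\le\Big(\frac{4\rme K^3}{d}\Big)^{\kappa t}\le\Big(\frac{22K^5}{n}\Big)^{\kappa t}\le\big(22^\kappa n^{-5}\big)^t,
\]
where the last step uses $K^5/n\le n^{-5\delta}$ and $\kappa\delta\ge1$. There are at most $(nd)^t\le n^{2t}$ families of size $t$. The probability that some family violates the claim is thus at most $\sum_{t\ge1}(22^\kappa n^{-3})^t$, which is less than $1$ for large $n$.
\end{proof}

\end{document}
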